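# Doublet vector dark matter from a resonant dark trinification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal 3-3-1-1 model derived from trinification contains a stable doublet vector. Dong and Huong obtained its relic density at a mass of 2.5 TeV, which must lie within 0.12% of half an unrelated Higgs mass. We show that this solution is not viable. For every vacuum, the model has a neutral gauge boson no heavier than 0.82 times the dark matter mass, which the LHC excludes at that mass. The Higgs resonance is also too weak by a factor of about 20. We then construct a viable model by adding a singlet and a rank-four scalar, so that group theory brings the $Z'$ close to the annihilation threshold. When one ratio of vacuum values lies anywhere between 1.41 and 1.79, gauge interactions alone give the observed abundance, with a dark matter mass of 3.3–6.3 TeV and a $Z'$ mass of 7–13 TeV. We give a potential whose global minimum preserves matter parity. The electroweak, direct detection, LEPII and LHC Run 3 bounds are satisfied.

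## I. Introduction

A theory of dark matter should explain both its stability and its abundance. Stability can follow from a discrete remnant of a gauge symmetry, as in the 3-3-1-1 model [1]. Trinification contains such a remnant, and Babu, Jana and Thapa used it to stabilize an electroweak singlet vector [2]. Doublet vectors have been studied with a parity imposed by hand [3] and in gauge completions [4].

Dong and Huong [5] reduced trinification to a family-universal 3-3-1-1 model with a residual matter parity and seesaw neutrino masses. Their candidate is the doublet vector $A_7$ of $SU(3)_L$. Ordinary annihilation leaves too much of it, so they invoke the resonance of a Higgs boson $H_1$. For $m_{H_1}=5$ TeV they find $m_{A_7}=2497$–$2503$ GeV.

This work has two results. The first is a sharp bound on the lightest new neutral gauge boson, which rules out that solution. The second is a dark trinification in which the doublet vector is a viable thermal relic. Its abundance changes by less than a factor of four across a 24% range of one ratio of vacuum expectation values (VEVs), and it is fixed by measured gauge couplings.

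The idea of choosing a Higgs representation so that a mediator is about twice as heavy as a vector candidate is due to Chiang, Nomura and Tandean [6]; see also [7]. Those models use a hidden $SU(2)$ with a free coupling. Resonant and Sommerfeld-enhanced annihilation of an electroweak triplet vector, where the mass ratio depends on a free coupling, is treated in [8]. Here the candidate is a doublet and no gauge coupling is adjustable.

Section II derives the bound. Section III introduces the new model, Sec. IV studies its phenomenology, and Sec. V concludes. For numbers we use $g^2=0.40$ and $s_W^2=1/4$; standard model running gives $s_W^2=0.248$ at 2.5 TeV and $0.255$ at 10 TeV. All numbers are evaluated by hand from the displayed formulas.

## II. Universal 3-3-1-1 model and its lightest neutral gauge boson

The symmetry is $SU(3)_C\otimes SU(3)_L\otimes U(1)_X\otimes U(1)_N$, with $X=T_{3R}+T_{8R}/\sqrt3$ and $N=2T_{8R}/\sqrt3$. Writing $T_a\equiv T_{aL}$, we have

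$$Y=\frac{T_8}{\sqrt3}+X,\qquad B-L=\frac{2T_8}{\sqrt3}+N,\qquad M_P=(-1)^{3(B-L)+2s}.\tag{1}$$

Each family consists of a neutral singlet $N_R$ and [5]

$$\begin{aligned}
&(u,d,D)_L\sim(3,3,0,0),\quad u_R\sim(3,1,\tfrac23,\tfrac13),\quad d_R\sim(3,1,-\tfrac13,\tfrac13),\quad D_R\sim(3,1,-\tfrac13,-\tfrac23),\\
&(e,-\nu,N)_L\sim(1,3^*,-\tfrac13,-\tfrac23),\quad (E^0,E^+,e^c)_L\sim(1,3^*,\tfrac23,\tfrac13),\\
&(E^-,E^{c0},-\nu^c)_L\sim(1,3^*,-\tfrac13,\tfrac13).
\end{aligned}\tag{2}$$

The scalars are

$$\eta\sim(1,3,-\tfrac23,-\tfrac13),\quad\rho\sim(1,3,\tfrac13,-\tfrac13),\quad\varphi\sim(1,3,\tfrac13,\tfrac23),\quad\sigma\sim(1,6,\tfrac23,-\tfrac23).\tag{3}$$

The components $\eta_1,\rho_2,\varphi_3,\sigma_{33},\sigma_{22}$ have VEVs $(u,v,w,\Lambda,\kappa)/\sqrt2$, with $\kappa\ll u,v\ll w,\Lambda$. We set $t_\beta=v/u$ and $v_w^2=u^2+v^2$. The parity-odd vectors $X^+$ and $Y^0=(A_6-iA_7)/\sqrt2$ form a doublet of mass $m$, where $m^2=g^2(w^2+2\Lambda^2)/4$ up to electroweak corrections.

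*Matching.* The charges $X$ and $N$ are not orthogonal in $SU(3)_R$. The generator orthogonal to $X$ is (cf. [9])

$$I=N-X/2=\tfrac12\,\mathrm{diag}(0,1,-1)_R.\tag{4}$$

Since $2\,\mathrm{Tr}X^2=4/3$ and $2\,\mathrm{Tr}I^2=1$, the embedding gives $g_X^2=3g_R^2/4$ and $g_I=g_R$. The relation $g_Y^{-2}=(3g^2)^{-1}+g_X^{-2}$ then fixes $g_R$, as in [2]. With $\tilde g=g/\sqrt{3-4s_W^2}$, the two neutral fields orthogonal to hypercharge couple to

$$Z':\ \tilde g\,c_W(\sqrt3T_8-t_W^2Y),\qquad Z_I:\ g_RI=2\tilde g s_WI.\tag{5}$$

At $s_W^2=1/4$ the $Z'$ coupling is $gz/(6\sqrt6)$, with $z=9\sqrt3T_8-3Y$. Table I lists these charges.

**Table I.** Charges of the parity-even fermions and scalar multiplets.

| | $q_L$ | $u_R$ | $d_R$ | $l_L$ | $e^c$ | $\nu^c$ | $\eta$ doublet | $\rho$ doublet | $\sigma$ triplet |
|---|---|---|---|---|---|---|---|---|---|
| $z$ | 4 | −2 | 1 | −3 | 6 | 9 | 6 | 3 | 6 |
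| $2I$ | 0 | 0 | 1 | −1 | 0 | 1 | 0 | −1 | −2 |

*Mass bound.* Let $x=g^2w^2/4m^2\in(0,1)$, $a=(c_W,-s_W)$ and $b=(c_W,s_W)$. By (5), $\varphi_3$ and $\sigma_{33}$ have charge vectors $-\tilde ga$ and $-2\tilde gb$. The mass matrix in the basis $(Z',Z_I)$ is therefore

$$M^2=\frac{4m^2}{3-4s_W^2}\left[x\,aa^T+2(1-x)\,bb^T\right].\tag{6}$$

Take the unit vector $\hat n$ orthogonal to $a+\sqrt2b$. It satisfies

$$(\hat n\cdot a)^2=2(\hat n\cdot b)^2=\frac{2s_{2W}^2}{3+2\sqrt2c_{2W}},$$

so $\hat n^TM^2\hat n$ does not depend on $x$. The lighter eigenstate $Z_2$ thus obeys

$$m_{Z_2}^2\le\frac{8s_{2W}^2\,m^2}{(3-4s_W^2)(3+2\sqrt2c_{2W})}\simeq(0.82\,m)^2.\tag{7}$$

The bound is attained at $x=(2+\sqrt2c_{2W})/(3+2\sqrt2c_{2W})\simeq0.61$, where $\hat n$ is an eigenvector.

*Dilepton rate.* Write $Z_2=c_\theta Z_I-s_\theta Z'$. Equation (6) gives $t_{2\theta}=t_{2W}(2-3x)/(2-x)$, so $|\theta|\le\theta_W$. The $Z_2$ couplings are $\frac12g_Rc_\theta(2I-yz)$, where $y=t_\theta/(3\sqrt3)$ and $|y|\le1/9$.

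If the vector is the lightest odd particle, (7) forbids $Z_2$ to decay into odd fields. Only the fields of Table I remain. Treating all of them as massless, with weight 1 per Weyl fermion and 1/2 per complex scalar, gives

$$\mathrm{Br}(Z_2\to e^+e^-)\ge\frac{1-6y+45y^2}{25-66y+837y^2}>\frac1{32}.\tag{8}$$

The last step holds because $7-126y+603y^2$ has no real root. The sum of the squared chiral couplings to the down quark is

$$\frac{g_R^2}{4}\,\frac{1-2y+17y^2}{1+27y^2}\ge\frac{20}{27}\,\frac{g_R^2}4,\tag{9}$$

because $(1-9y)(7+9y)\ge0$.

A narrow dilepton signal is a positive linear combination of the squared quark couplings times the leptonic branching ratio [10]. The $E_6$ benchmark $Z'_I$ has no coupling to up quarks, a squared down coupling of $0.21/4$, and a branching ratio of $1/15$. Since $g_R^2=0.20$, Eqs. (8) and (9) show that the $Z_2$ signal exceeds 0.3 times the $Z'_I$ signal at equal mass, for every vacuum.

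ATLAS excluded $Z'_I$ up to about 4 TeV with 36 fb$^{-1}$ [11]. For $m=2.5$ TeV, Eq. (7) gives $m_{Z_2}\le2.1$ TeV, where the cross section is about a hundred times larger than at 4 TeV. That solution is therefore excluded by a wide margin. The present data set is eight times larger [12], which more than compensates for the factor 0.3. By this rescaling we estimate $m_{Z_2}\gtrsim4$ TeV, and hence $m\gtrsim4.8$ TeV.

We add three remarks.

1. Reference [5] takes $g_N=\sqrt3g/2$ without kinetic mixing, but the light state is present there too. At its collider benchmark $w^2=2\Lambda^2$, the $U(1)_N$ boson has $m_C^2=g^2w^2/2=m^2$. It is lighter than the $Z'$ to which the LHC limit was applied.

2. One-loop running from the trinification scale $\Delta$ strengthens (7). Absorb the couplings into the fields $\mathcal A,\mathcal B,\mathcal C$ of $T_8,X,I$. Only $\sigma$ fails to fill an $SU(3)_R$ multiplet. At fixed $g_X$ it adds $k(\mathcal C^2-2\mathcal B\mathcal C)$ to the kinetic form, with $k=\ln(\Delta/\mu)/6\pi^2\lesssim0.6$. The mass term depends only on $\mathcal C$ and $\zeta=\mathcal A/\sqrt3-\mathcal B/3$, and $\hat n$ has $\zeta=-0.086\,\mathcal C$. After minimizing over $\mathcal B$, the squared norm of this trial vector increases by $k\mathcal C^2(1-0.17t_W^2-kg_Y^2)>0$.

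3. Adding scalars from the $27$, $78$, $351$, $351'$ or $650$ of $E_6$ helps little. Their color-singlet parts contain only the $1,3,6,8$ of $SU(3)_L$ [13]. The parity-even standard model singlets in these have $|I|\le0,\frac12,1,1$, respectively, and a VEV $v_i$ adds $g^2v_i^2(0,\frac14,\frac12,\frac34)$ to $m^2$. With tree-level matching, $m_{Z_2}^2\le g_R^2\sum_iI_i^2v_i^2\le2g_R^2m^2/g^2\simeq m^2$.

## III. Resonant 3-3-1-1 model as reduced from trinification

The last remark suggests raising the $Z_I$ mass with an $SU(3)_L$ singlet that has $I\ne0$. The remaining $Z'$ can then be brought to the threshold $2m$ by a higher tensor. We keep all the fields in (2) and (3), and add

$$\chi\sim(1,1,0,2),\qquad\Sigma_{abcd}\sim(1,15',\tfrac43,\tfrac23),\tag{10}$$

where $\Sigma$ is totally symmetric. Under trinification, $\chi$ is the $I=2$ component of a $(1,1,27)$, and $\Sigma$ is the $X=4/3$ component of a $(1,15',6)$. As in [5], the other members of the trinification multiplets are assumed to be heavy.

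The new VEVs are $\langle\chi\rangle=U/\sqrt2$ and $\langle\Sigma_{3333}\rangle=V/\sqrt2$, with $U\gg w,\Lambda,V$. By (1) they have $Y=0$ and $B-L=2$ and $-2$, so matter parity survives:

$$\text{3-3-1-1}\ \xrightarrow{\ U\ }\ \text{3-3-1}\otimes M_P\ \xrightarrow{\ w,\Lambda,V\ }\ \mathrm{SM}\otimes M_P\ \xrightarrow{\ u,v\ }\ SU(3)_C\otimes U(1)_Q\otimes M_P.$$

The dark matter physics is governed by the mean rank of the tensors that break $SU(3)_L$,

$$\bar n=\frac{\sum_nn^2v_n^2}{\sum_nnv_n^2}=\frac{w^2+4\Lambda^2+16V^2}{w^2+2\Lambda^2+4V^2},\qquad(v_1,v_2,v_4)=(w,\Lambda,V).\tag{11}$$

We will show that the whole range

$$8/3\le\bar n\le3\tag{12}$$

is viable. For $\Lambda\ll w$ it reads $1.41\le w/V\le1.79$. It also contains simple points such as $w:\Lambda:V=3:1:2$, where $\bar n=2.85$.

Triplets and sextets alone give $\bar n\le2$, so rank three or more is needed. A decuplet $(1,10,1,0)$ in place of $\Sigma$ satisfies (12) whenever $\Lambda\ll w\le0.77V$. We prefer rank four because its larger $w$ allows smaller exotic Yukawa couplings.

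## IV. Phenomenology of the resonant model

### A. Fermion mass

Neither $\chi$ nor $\Sigma$ has a renormalizable Yukawa coupling. The tree-level fermion masses, the canonical seesaw and the family universality of [5] are therefore unchanged. The one-loop neutrino masses found there are proportional to $\kappa$, which will be about 10 MeV here instead of 1 GeV.

The odd fermions $D,E,N$ have masses $hw/\sqrt2=h\sqrt{2x}\,m/g$, where again $x=g^2w^2/4m^2$. They are heavier than $1.29\,m$ if $h^2\ge1/(3x)$. For $w:\Lambda:V=3:1:2$ one has $x=1/3$, so $h=1$ suffices.

### B. Gauge boson mass

The $3\cdots3$ component of a rank-$n$ symmetric tensor has $T_8=-n/\sqrt3$ and $\langle T_a^2\rangle=n/4$ for $a=4,\dots,7$. Its $Z'$ charge is $-n\tilde gc_W$. The $Z_I$ decouples for large $U$, which leaves

$$m^2=\frac{g^2}4\sum_nnv_n^2,\qquad m_{Z'}^2=\frac{4c_W^2}{3-4s_W^2}\,\bar n\,m^2\simeq\frac32\,\bar n\,m^2.\tag{13}$$

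The range (12) thus places the $Z'$ between $2m$ and $2.12\,m$, just above threshold.

Electroweak breaking gives $m_{X^\pm}^2-m_{Y^0}^2=g^2(u^2-v^2)/4$. We take $u>v$, so that the neutral component is the lighter one. It also gives the mixing term $m_{ZZ'}^2=m_Z^2(c_\beta^2-c_{2W}s_\beta^2)/\sqrt{3-4s_W^2}$. For $m_{Z'}\ge7$ TeV, the mixing angle is at most $1.2\times10^{-4}$ and $\Delta\rho\le9\times10^{-5}$. These lie below the values $10^{-3}$ and $3.1\times10^{-4}$ used as limits in [5].

### C. Scalar mass

We now exhibit a potential that realizes any choice of the VEVs. For a symmetric tensor $\Phi$, let $\varphi^\dagger\Phi$ denote contraction on one index. Define

$$B[\Phi]=|\varphi|^2|\Phi|^2-|\varphi^\dagger\Phi|^2\ge0.$$

For $\varphi\neq0$, this vanishes only if $\Phi\propto\varphi\otimes\cdots\otimes\varphi$. With all couplings positive, take

$$\begin{aligned}
\mathcal V_0={}&\lambda_1\big(|\varphi|^2-\tfrac{w^2}2\big)^2+\lambda_2\big(|\sigma|^2-\tfrac{\Lambda^2}2\big)^2+\lambda_3\big(|\Sigma|^2-\tfrac{V^2}2\big)^2\\
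&+\lambda_4\big(|\chi|^2-\tfrac{U^2}2\big)^2+\lambda_H\big(|\eta|^2+|\rho|^2-\tfrac{v_w^2}2\big)^2\\
&+\lambda\Big(2B[\sigma]+4B[\Sigma]+|\varphi^\dagger\eta|^2+\big|\tfrac{uw}{\sqrt2v}\rho^*-\varphi\times\eta\big|^2\Big)\\
&+\lambda_5\big|\varphi\varphi^T-\tfrac{w^2}{U\Lambda}\chi\sigma\big|^2+\lambda_6\big|\varphi^\dagger\Sigma-\tfrac V\Lambda\,\mathrm{Sym}(\varphi\otimes\sigma)\big|^2.
\end{aligned}\tag{14}$$

Every term is gauge invariant, renormalizable and nonnegative. The zeros of $\mathcal V_0$ are found as follows.

1. The first two lines fix the norms, and the third line gives $\eta\perp\varphi$.
2. An $SU(3)_L$ rotation makes $\varphi$ and $\eta$ real and positive along the third and first axes.
3. The third line then fixes $\rho$ and aligns $\sigma$ and $\Sigma$ with $\varphi$.
4. A $B-L$ rotation makes $\chi$ real and positive, and the last line fixes the phases of $\sigma_{33}$ and $\Sigma_{3333}$.

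The global minimum is therefore a single gauge orbit, namely the vacuum of Sec. III. The linearized conditions leave nine free directions, which equals the number of broken generators. Hence there is no physical massless scalar. The common radial direction of $\eta$ and $\rho$ is a mass eigenstate $H$, with $m_H^2=2\lambda_Hv_w^2$ and standard couplings.

Let $\Phi^{(j)}$ be the canonically normalized components of a rank-$n$ field with $j$ indices in $\{1,2\}$. For $\sigma$ and $\Sigma$ these have parity $(-1)^j$. To quadratic order,

$$nB[\Phi]=\frac{w^2}2\Big[\big|\Phi^{(1)}-\sqrt n\,\tfrac{v_n}w\varphi^{(1)}\big|^2+\sum_{j\ge2}j\,|\Phi^{(j)}|^2\Big].\tag{15}$$

The three odd doublets thus receive squared masses $0$ (the Goldstone mode), $\lambda w^2/2$ and $2\lambda m^2/g^2$. The fields $\eta_3$ and $\rho_3$ receive $\lambda w^2/2$ and $\lambda w^2/2t_\beta^2$. The remaining terms of (14) can only raise these values. Every physical odd scalar therefore has a squared mass of at least $\lambda w^2/2$, and is heavier than $1.29\,m$ if $\lambda\ge1/(3x)$. With Secs. IV A and IV B, this makes the neutral vector the lightest odd particle.

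Finally, add the soft term $f_2\rho^T\sigma^\dagger\rho+\mathrm{H.c.}$ of [5]. The quartic part of $\mathcal V_0$ is positive definite, and its minimum is nondegenerate up to gauge transformations. For small $f_2$, the global minimum therefore remains a single nearby orbit and keeps $Q$ and $M_P$.

This term induces VEVs $\kappa/\sqrt2$ and $\kappa'/\sqrt2$ for the neutral triplet components of $\sigma$ and $\Sigma$. They have the same sign, because the off-diagonal triplet mass from $\lambda_6$ is negative. For $f_2<0$, with $M_\sigma^2$ the diagonal mass entry of the $\sigma$ triplet,

$$m_{A_6}^2-m_{A_7}^2=2g^2(\kappa\Lambda+\sqrt6\,\kappa'V),\qquad\kappa\ge\frac{|f_2|v^2}{\sqrt2M_\sigma^2}.\tag{16}$$

For example, $|f_2|=300$ GeV, $v=140$ GeV, $M_\sigma=20$ TeV and $\Lambda=0.6\,m$ give $\kappa\gtrsim10$ MeV and $m_{A_6}-m_{A_7}\gtrsim2$ MeV.

### D. Dark matter observables

Freeze-out occurs at $x_f=m/T_f\simeq28$. The splittings within the doublet are far below $T_f$, so $X^\pm$, $Y^0$ and $Y^{0*}$ coannihilate with equal weights. Electroweak scattering keeps them in kinetic equilibrium. Odd states above $1.29\,m$ make up less than 1% of the dark population and can be neglected.

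*Resonance formula.* Consider a spin-$J$ resonance of mass $(2+\epsilon_0)m$. Let $m\gamma_i$ be its total width into vector pairs and $m\gamma_o$ its width into even particles. Put $\epsilon=v_{\rm rel}^2/4$. The species average gives $2/16$ and the spin average gives $(2J+1)/9$, so the Breit–Wigner cross section is

$$\sigma_{\rm eff}v_{\rm rel}=\frac{(2J+1)\pi}{18m^2v_{\rm rel}}\,2\pi\gamma_iL(\epsilon),\qquad L(\epsilon)=\frac{\gamma_o/2\pi}{(\epsilon-\epsilon_0)^2+(\gamma_i+\gamma_o)^2/4}.\tag{17}$$

The standard freeze-out result [14] is $\Omega h^2=1.07\times10^9\,\mathrm{GeV}^{-1}/(\sqrt{g_*}M_{\rm Pl}\mathcal J)$, with

$$\mathcal J=\int_{x_f}^\infty\frac{dx'}{x'^2}\langle\sigma_{\rm eff}v_{\rm rel}\rangle=\int_0^\infty dv_{\rm rel}\,v_{\rm rel}\,(\sigma_{\rm eff}v_{\rm rel})\,\mathrm{erfc}\sqrt{x_f\epsilon}.\tag{18}$$

Write $\mathcal J=\pi g^2\mathcal W/48m^2$. With $g_*=106.75$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV, we obtain

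$$\Omega h^2=\frac{0.12}{\mathcal W}\Big(\frac m{19.2\ \mathrm{TeV}}\Big)^2,\qquad\mathcal W=\frac{16\pi(2J+1)}{3g^2}\int_0^\infty d\epsilon\,\frac{\gamma_i}{\sqrt\epsilon}\,L\ \mathrm{erfc}\sqrt{x_f\epsilon}.\tag{19}$$

Note that $\int L\,d\epsilon\le1$ for any widths and any $\epsilon_0$.

*The $H_1$ resonance.* A real scalar with trilinear couplings $C_X$ to $X^+X^-$ and $C_Y$ to $Y^0Y^{0*}$ has

$$\gamma_i=\frac{3g^2\omega\sqrt\epsilon}{16\pi},\qquad\omega=\frac{C_X^2+C_Y^2}{2g^2m^2}.$$

Equation (19) then gives $\mathcal W\le\omega$. For the field $H_1=-s_\beta R_1+c_\beta R_2$ of [5], where $R_{1,2}$ are the radial modes of $\eta_1,\rho_2$, one has $C_Y=-C_X=g^2v_ws_\beta c_\beta/2$. Hence $\omega\le m_W^2/4m^2$, and each of $H_1^\pm$ has the same weight. The long-range force in this isotriplet channel is repulsive, so it does not enhance the rate.

At $m=2.5$ TeV these three states give $\mathcal W\le8\times10^{-4}$, whereas (19) requires $0.017$. The $H_1$ resonance thus falls short by a factor of about 20, however precisely it is tuned. The radial modes of $\varphi_3$ and $\sigma_{33}$ have the much larger total weight $2-x$. They might rescue the original model above 4.8 TeV, but only by again tuning a scalar mass.

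*The $Z'$ resonance.* The doublet has $\sqrt3T_8=3/2$ and $Y=1/2$. By (5), its $Z'$ coupling is $g_V^2=g^2(3-t_W^2)/4=2g^2/3$. Near threshold the Yang–Mills vertex is

$$2g_V(-\delta_{ij}p_k+2p_i\delta_{jk}+2p_j\delta_{ik}),\qquad|\vec p\,|=m\sqrt\epsilon,$$

and its square summed over polarizations is $108g_V^2\vec p^{\,2}$. Averaging over the $Z'$ spin and adding the two pairs gives

$$\gamma_i=\frac{3g^2}{2\pi}\epsilon^{3/2}S,\qquad S=\frac{\pi\alpha_0/\sqrt\epsilon}{1-e^{-\pi\alpha_0/\sqrt\epsilon}},\qquad\alpha_0=\frac{3g^2+g_Y^2}{16\pi}.\tag{20}$$

Here $S$ is the Sommerfeld factor of the electroweak singlet channel in the Coulomb limit [15]. The additional $p$-wave factor $1+\alpha_0^2/4\epsilon$ is negligible.

We take the right-handed neutrinos to be much lighter than the $Z'$, and assume that decays into new scalars are closed. In Table I each family contributes $\sum z^2=165+81$, where 81 comes from $\nu^c$. The light Higgs doublet adds at most 36, which we neglect. Thus

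$$\gamma_o\simeq\frac{738\,g^2}{2592\pi}=0.036.\tag{21}$$

The abundance is then given by (19), with

$$\mathcal W=\int_0^\infty G(\epsilon)L(\epsilon)\,d\epsilon,\qquad G=24\,\epsilon\,S\ \mathrm{erfc}\sqrt{x_f\epsilon},\qquad\epsilon_0=\sqrt{3\bar n/2}-2.\tag{22}$$

No scalar or Yukawa coupling appears in this expression.

At $\epsilon=0.01,0.02,\dots,0.15$, the values of $10^3G$ are

$$161,\ 184,\ 177,\ 158,\ 136,\ 114,\ 94,\ 76,\ 61,\ 49,\ 39,\ 31,\ 24,\ 19,\ 15.$$

The function $L$ has a width of about 0.04, so the trapezoidal rule with step 0.01 is adequate. The behavior $G\simeq2\sqrt\epsilon$ at the origin is included through an end correction of $0.01\times0.035\,L(0)$. The results are shown in Table II.

**Table II.** Masses that give $\Omega h^2=0.12$ through the $Z'$ resonance.

| $\epsilon_0$ | 0 | 0.03 | 0.06 | 0.09 | 0.12 |
|---|---|---|---|---|---|
| $\bar n$ | 2.67 | 2.75 | 2.83 | 2.91 | 3.00 |
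| $w/V$ for $\Lambda\ll w$ | 1.79 | 1.69 | 1.60 | 1.51 | 1.42 |
| $\mathcal W$ | 0.062 | 0.109 | 0.085 | 0.052 | 0.029 |
| $m$ (TeV) | 4.8 | 6.3 | 5.6 | 4.4 | 3.3 |
| $m_{Z'}$ (TeV) | 9.6 | 12.9 | 11.5 | 9.1 | 7.0 |

For every ratio of VEVs in (12), the observed abundance fixes the overall scale. Across this range $\mathcal W$ varies by less than a factor of four. The corresponding range of $m_{Z'}/2m$ is 6%, which is 25 times the width of the window quoted in [5]. If the right-handed neutrinos are too heavy to be produced, $\gamma_o=0.024$ and the masses change by about 6% or less.

Table II neglects relative corrections of order $\epsilon$ and $1/x_f$, which we estimate at 10–15% in $m$. We have not computed the nonresonant channels. A cross section $c\,\pi\alpha_2^2/m^2$, with $\alpha_2=g^2/4\pi$ and $c$ of order one, adds $c\,(1.3\ \mathrm{TeV})^2$ to $m^2$. Such channels, or an accidental scalar resonance, raise both masses and move the model further from the experimental limits.

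*Direct detection.* Scattering through $Z$ or $Z'$ exchange converts $A_7$ into $A_6$. The splitting (16) exceeds the energy available in a collision with xenon, about 0.5 MeV, so this process is closed [16]. Elastic scattering proceeds through $H$, with $\partial m_{A_7}^2/\partial H=g^2s_\beta^2v_w/2$. At tree level, with nucleon mass $m_p$ and scalar form factor $f_p=0.3$,

$$\sigma^{\rm SI}=\frac{g^4s_\beta^4f_p^2m_p^4}{16\pi m^2m_H^4}\lesssim10^{-47}\ \mathrm{cm}^2\,\Big(\frac{3\ \mathrm{TeV}}m\Big)^2.\tag{23}$$

This is about an order of magnitude or more below the LZ limit [17], which is near $10^{-46}$ cm$^2$ at 3 TeV and weakens with mass.

### E. Collider signals

The $Z'$ is the only new neutral gauge boson at the scale of a few TeV. Its branching ratio into each charged lepton is about $45/738$ or less. In the notation of [10], Table I gives

$$c_u\le\frac{20g^2}{216}\,\frac{45}{738}=2.3\times10^{-3},\qquad c_d\le\frac{17g^2}{216}\,\frac{45}{738}=1.9\times10^{-3}.\tag{24}$$

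The sequential $Z'$ has $c_u\simeq2.4\times10^{-3}$ and $c_d\simeq3.1\times10^{-3}$. Its ATLAS limit from Runs 2 and 3, 5.5 TeV [12], is therefore conservative here. All entries of Table II exceed it, even after allowing for the stated uncertainty.

The left-handed four-lepton coefficient is $9g^2/(216\,m_{Z'}^2)\le(54\ \mathrm{TeV})^{-2}$. This is far below the LEPII limit of $(6\ \mathrm{TeV})^{-2}$ used in [5]. The odd particles are all heavier than 3 TeV and lie beyond present searches.

The characteristic signal is a dilepton resonance at about 7–13 TeV, with a relative width near 2% and the charges of Table I. By Table II, its mass determines the dark matter mass to within a few percent.

## V. Conclusion

In the universal 3-3-1-1 model, the trinification embedding forces $m_{Z_2}\le0.82\,m$. This excludes the doublet vector at 2.5 TeV, and the $H_1$ resonance could not have produced its abundance in any case. Adding a singlet and a rank-four tensor preserves matter parity, family universality and the seesaw, and gives $m_{Z'}^2\simeq\frac32\bar n\,m^2$. For all $8/3\le\bar n\le3$, gauge interactions then yield the observed abundance at $m\simeq3.3$–$6.3$ TeV. The vacuum is the global minimum of an explicit tree-level potential, and the electroweak, direct detection and collider constraints considered in [5] are met with current data.

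The price is a large scalar representation and exotic Yukawa couplings of order one. These favor a low trinification scale, which proton stability permits, and we make no claim of gauge coupling unification. The $Z'$ resonance is $p$-wave and does not affect annihilation today. Gamma-ray signals from the nonresonant channels, including their low-velocity Sommerfeld enhancement, remain to be computed.
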